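\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\q}{\mathsf q}
\newcommand{\PP}{\mathsf P}
\newcommand{\W}{\mathsf W}
\newcommand{\cost}{\mathsf c}
\newcommand{\met}{\mathsf d}
\newcommand{\cpl}{\mathsf{cpl}_e}
\newcommand{\proj}{\mathsf{proj}_\Omega}
\newcommand{\eins}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
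\title[A duality proof of the stationary Benamou-Brenier formula]{A duality proof of the Benamou-Brenier formula\\ for stationary random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Benamou-Brenier formula of Huesmann and M\"uller for the transport distance $\W_p$ between stationary random measures. The method of characteristics is replaced by an explicit Hopf-Lax function and one application of the Hahn-Banach theorem. No regularity of the vector field is needed.
\end{abstract}
\maketitle

\section{Introduction}

For $p>1$ and probability measures $\nu_0,\nu_1$ on $\R^d$ with finite $p$-th moment, the formula of Benamou and Brenier \cite{BB00} expresses the optimal transport cost as a least action,
\[
W_p^p(\nu_0,\nu_1)=\inf\Big\{\int_0^1\norm{v_t}_{L^p(\nu_t)}^p\,dt\ \Big|\ \partial_t\nu_t+\operatorname{div}(v_t\nu_t)=0\Big\}.
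\]
Moving particles along straight lines shows that the infimum is at most $W_p^p$. The work lies in the reverse inequality, where a coupling has to be extracted from a solution of the continuity equation.

Huesmann and M\"uller \cite{HM24} established such a formula for the distance $\W_p$ between stationary random measures from \cite{EHJM25}. The purpose of this note is to simplify its proof. To define $\W_p$, one realises two stationary laws $\PP_0,\PP_1$ by equivariant random measures $\xi,\eta$ on a common \emph{admissible} probability space $(\Omega,\mathcal F,\Q)$, that is, a metrizable one carrying a continuous measure preserving action $\theta$ of $\R^d$. One then minimises the cost per unit volume,
\begin{equation}\label{eq:Wp}
\W_p^p(\PP_0,\PP_1)=\inf_{(\Omega,\mathcal F,\Q),\,\xi\sim\PP_0,\,\eta\sim\PP_1}\ \inf_{\q\in\cpl(\xi,\eta)}\E_\Q\Big[\int_{\Lambda\times\R^d}|x-y|^p\,\q(dx,dy)\Big].
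\end{equation}
Here $\Lambda$ is the unit cube and $\cpl(\xi,\eta)$ is the set of equivariant couplings, see Section \ref{sec:setup}.

The Palm measure $\Q_\xi$ describes $\omega$ as seen from a typical point of $\xi$. If this point moves by $z$, then $\omega$ turns into $\theta_z\omega$. Differentiating along the action therefore gives a gradient on $\Omega$, and with it a continuity equation $\partial_t\IP_t+\nabla\cdot(V_t\IP_t)=0$ on $\Omega\times\R^d$ (Definition \ref{def:CE}). We prove the following result, which is \cite[Theorem 1.1 and Corollary 4.11]{HM24}.

\begin{thm}\label{thm:main}
Let $p>1$ and let $\PP_0,\PP_1$ be stationary random measures of unit intensity. Then
\[
\W_p^p(\PP_0,\PP_1)=\inf\int_0^1\norm{V_t}_{L^p(\IP_t)}^p\,dt.
\]
The infimum is taken over admissible spaces $(\Omega,\mathcal F,\Q)$ and solutions $(\IP_t,V_t)_{t\in[0,1]}$ of the continuity equation for which there are equivariant random measures $\xi_t$ on $\Omega$ with
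\begin{enumerate}
\item $(\proj)_\#\IP_t=\Q_{\xi_t}$ for all $t\in[0,1]$,
\item $t\mapsto(\xi_t)_\#\Q$ a weakly continuous curve from $\PP_0$ to $\PP_1$.
\end{enumerate}
Its value is the same whether $V$ ranges over all Borel vector fields or only over those satisfying the bounds \eqref{eq:regular}.
\end{thm}

The proof in \cite{HM24} assumes the supremum and Lipschitz bounds \eqref{eq:regular}. It solves random ODEs to obtain a comparison principle for signed solutions, deduces a representation by characteristics and a superposition principle, and returns to couplings through an auxiliary Wasserstein distance on $\Omega\times\R^d$. We need none of these results and do not reprove them.

Our argument for the hard inequality has three steps. Let $A$ be the action of a solution, let $\mu_t=(\proj)_\#\IP_t$, and let $f\in C_b(\Omega)$. First, we test the continuity equation with a mollification of
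\[
u_t(\omega)=\sup_{z\in\R^d}\Big\{f(\theta_z\omega)-\frac{|z|^p}{(1-t)^{p-1}}\Big\}
\]
and obtain $\int f\,d\mu_1\le\int u_0\,d\mu_0+A$. Secondly, this inequality is exactly the hypothesis of the Hahn-Banach theorem for a suitable functional, whose extension is a random shift of cost at most $A$ taking $\mu_0$ to $\mu_1$. Thirdly, Campbell's formula turns the shift into an equivariant coupling.

\subsection{Connection to the literature.}
The statement, the form of the continuity equation and the straight line solution of Proposition \ref{prop:lines} are due to \cite{HM24}, where the other inequality is modelled on \cite[Chapter 8]{AGS08}. The inner problem in \eqref{eq:Wp} was studied in \cite{HS13,H16}. The correspondence between equivariant transports and shift-couplings of Palm measures goes back to Holroyd and Peres \cite{HP05} and Last and Thorisson \cite{LT09}. Proposition \ref{prop:palm}(i) is a form of it (cf.\ \cite[Theorem 4.1]{LT09} and \cite[Corollary 3.2]{HM24}), and we include a direct proof.

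Bounding a Wasserstein distance by combining Kantorovich duality with the Hopf-Lax formula is an idea of Kuwada \cite{Ku10}, developed in \cite{GKO13,AGS14}. For the earlier use of Hamilton-Jacobi equations in transport inequalities see \cite{OV00,BGL01}. Closest to our argument are the Benamou-Brenier formulas obtained in this way by Gigli and Han \cite{GH15} on metric measure spaces and by Erbar, Forkert, Maas and Mugnolo \cite{EFMM22} on metric graphs, together with the dynamic distances on extended metric spaces of Ambrosio, Erbar and Savar\'e \cite{AES16}. In \cite{GH15,AES16} the curves have densities with respect to a reference measure, whereas the Palm measure of a point process is singular to $\Q$. We avoid densities, and also nonsmooth calculus, by mollifying the Hopf-Lax function along the action. This is the usual way to smooth subsolutions of convex Hamilton-Jacobi equations; for such equations in the stationary setting see e.g.\ \cite{DS12}.

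Constructing couplings by the Hahn-Banach theorem is the method of Strassen \cite{St65}, see also \cite[Section 11.8]{Du02} and \cite{Ed10}. Proposition \ref{prop:dual} applies it to the pair $(\omega,z)$ instead of the two endpoints. This makes tightness on $\Omega$ and a measurable choice of $z$ unnecessary. The contribution of this note is the adaptation of these known methods to Palm measures.

\subsection{Structure of the article.}
Section \ref{sec:setup} collects the definitions and the textbook results that we use. Section \ref{sec:shift} treats the static problem on a fixed admissible space. In Section \ref{sec:CE} we turn to the continuity equation and prove Theorem \ref{thm:main}.

\section{Setup}\label{sec:setup}

The definitions are those of \cite{HM24}. Fix $p>1$. A probability space $(\Omega,\mathcal F,\Q)$ is \emph{admissible} if $\Omega$ is metrizable, $\mathcal F$ is its Borel $\sigma$-algebra, and it is equipped with a jointly continuous action $(\omega,z)\mapsto\theta_z\omega$ of $\R^d$ that preserves $\Q$. Neither separability nor completeness is assumed.

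An \emph{equivariant random measure} is an almost surely locally finite kernel $\xi$ from $\Omega$ to $\R^d$ with $\xi(\theta_a\omega,B-a)=\xi(\omega,B)$ for all $\omega$, $a$ and Borel sets $B$. We set $\xi=0$ on the invariant null set where local finiteness fails. Thus $\xi$ is a random element of the space of Radon measures with the vague topology. It has \emph{unit intensity} if $\E_\Q[\xi(\cdot)]$ is Lebesgue measure. In this case the faces of the unit cube almost surely carry no mass, and we work with $\Lambda=[-1/2,1/2)^d$.

The \emph{Palm measure} of such a $\xi$ is the probability measure on $\Omega$ given by
\[
\int f\,d\Q_\xi=\E_\Q\Big[\int_\Lambda f(\theta_x\omega)\,\xi(\omega,dx)\Big].
\]
Campbell's formula (see \cite[Section 2]{LT09}) states that for measurable $G\ge0$
\begin{equation}\label{eq:campbell}
\E_\Q\Big[\int G(\theta_x\omega,x)\,\xi(\omega,dx)\Big]=\iint G(\omega,x)\,dx\,\Q_\xi(d\omega).
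\end{equation}
The choice $G(\omega,x)=\eins_C(\theta_{-x}\omega)\eins_B(x)$ shows that $\Q_\xi$ determines $\E_\Q[\eins_C\,\xi(B)]$ for all $C\in\mathcal F$ and all rational boxes $B$. Hence
\begin{equation}\label{eq:unique}
\Q_\xi=\Q_\eta\quad\Longrightarrow\quad\xi=\eta\quad\Q\text{-a.s.}
\end{equation}

\begin{defi}
Let $\xi,\eta$ be equivariant with unit intensity. The set $\cpl(\xi,\eta)$ consists of the kernels $\q$ from $\Omega$ to $\R^d\times\R^d$ that almost surely have marginals $\xi$ and $\eta$, and that satisfy $\q(\theta_a\omega,(B-a)\times(B'-a))=\q(\omega,B\times B')$ for all $\omega,a,B,B'$. We write $\cost_p(\xi,\eta)$ for the inner infimum in \eqref{eq:Wp}, with $\inf\emptyset=\infty$.
\end{defi}

Besides \eqref{eq:campbell} and basic measure theory we use three standard theorems.
\begin{itemize}
\item \emph{Hahn-Banach} \cite[Theorem III.5]{RS80}. Let $N$ be a real-valued convex function on a real vector space. A linear functional $\ell\le N$ on a subspace extends to a linear functional $\ell\le N$ on the whole space.
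\item \emph{Daniell-Stone} \cite[Theorems 4.5.2 and 7.1.1]{Du02}. Let $X$ be metrizable and let $\ell$ be a positive linear functional on $C_b(X)$ such that $\ell(F_n)\to0$ whenever $F_n\downarrow0$ pointwise. Then $\ell$ is integration against a unique finite Borel measure.
\item \emph{Disintegration} \cite[Theorem 6.3]{Ka02}. A probability measure on $\Omega\times\R^d$ with first marginal $\mu$ has the form $\mu(d\omega)T(\omega,dz)$ for a probability kernel $T$.
\end{itemize}

\section{Shift-couplings on $\Omega\times\R^d$}\label{sec:shift}

From now on an admissible space $(\Omega,\mathcal F,\Q)$ is fixed. For $t\in[0,1]$ put $\Theta_t(\omega,z)=\theta_{tz}\omega$.

\begin{defi}
A \emph{shift-coupling} of two probability measures $\mu_0,\mu_1$ on $\Omega$ is a probability measure $\gamma$ on $\Omega\times\R^d$ with $(\Theta_0)_\#\gamma=\mu_0$ and $(\Theta_1)_\#\gamma=\mu_1$. Its cost is $\mathcal C(\gamma)=\int|z|^p\,\gamma(d\omega,dz)$.
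\end{defi}

\begin{prop}\label{prop:palm}
Let $\xi,\eta$ be equivariant with unit intensity.
\begin{enumerate}[(i)]
\item $\cost_p(\xi,\eta)$ is the infimum of $\mathcal C(\gamma)$ over the shift-couplings $\gamma$ of $\Q_\xi$ and $\Q_\eta$.
\item For each such $\gamma$ there are equivariant random measures $\xi_t$ with $\Q_{\xi_t}=(\Theta_t)_\#\gamma$ for $t\in[0,1]$. They satisfy $\xi_0=\xi$ and $\xi_1=\eta$ almost surely, and their laws depend weakly continuously on $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma=\Q_\xi(d\omega)T(\omega,dz)$ be a shift-coupling, and put $M(\omega,dx,dz)=\xi(\omega,dx)T(\theta_x\omega,dz)$. By \eqref{eq:campbell}, for measurable $G\ge0$,
\begin{equation}\label{eq:M}
\E_\Q\Big[\int G(\theta_x\omega,x,z)\,M(\omega,dx,dz)\Big]=\iint G(\omega,x,z)\,dx\,\gamma(d\omega,dz).
\end{equation}
Let $\xi_t(\omega)$ and $\q(\omega)$ be the images of $M(\omega)$ under $(x,z)\mapsto x+tz$ and $(x,z)\mapsto(x,x+z)$, respectively. Both are equivariant, because $M(\theta_a\omega)$ is the image of $M(\omega)$ under $(x,z)\mapsto(x-a,z)$. Taking $G=\eins_B(x+tz)$ in \eqref{eq:M} shows that $\xi_t$ has unit intensity, and taking $G=\eins_\Lambda(x+tz)f(\theta_{tz}\omega)$ shows that $\Q_{\xi_t}=(\Theta_t)_\#\gamma$. Clearly $\xi_0=\xi$, and $\xi_1=\eta$ almost surely by \eqref{eq:unique}. For $g\in C_c(\R^d)$, \eqref{eq:M} and dominated convergence give
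\[
\E_\Q\Big|\int g\,d\xi_s-\int g\,d\xi_t\Big|\le\iint|g(x+sz)-g(x+tz)|\,dx\,\gamma(d\omega,dz)\xrightarrow{s\to t}0.
\]
Countably many such $g$ generate the vague topology. So $\xi_s\to\xi_t$ in probability and hence in law, which proves (ii). Moreover $\q\in\cpl(\xi,\eta)$, and $G=\eins_\Lambda(x)|z|^p$ shows that $\q$ has cost $\mathcal C(\gamma)$.

Conversely, given $\q\in\cpl(\xi,\eta)$, define $\gamma$ by
\[
\int F\,d\gamma=\E_\Q\Big[\int_{\Lambda\times\R^d}F(\theta_x\omega,y-x)\,\q(\omega,dx,dy)\Big].
\]
Then $(\Theta_0)_\#\gamma=\Q_\xi$, and $\mathcal C(\gamma)$ is the cost of $\q$. For measurable $f\ge0$ consider the measure $m(dx,dy)=\E_\Q[f(\theta_y\omega)\,\q(\omega,dx,dy)]$. It is invariant under diagonal translations, by equivariance of $\q$ and invariance of $\Q$. Therefore
\[
\int f\circ\Theta_1\,d\gamma=\sum_{j\in\mathbb Z^d}m\big(\Lambda\times(\Lambda+j)\big)=\sum_{j\in\mathbb Z^d}m\big((\Lambda-j)\times\Lambda\big)=\int f\,d\Q_\eta .
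\]
Thus $\gamma$ is a shift-coupling of $\Q_\xi$ and $\Q_\eta$, and (i) follows.
\end{proof}

For $f\in C_b(\Omega)$ set $f^*(\omega)=\sup_{z\in\R^d}\{f(\theta_z\omega)-|z|^p\}$. This supremum, like those in the next proof, is bounded and lower semicontinuous in $\omega$, hence Borel.

\begin{prop}\label{prop:dual}
Let $\mu_0,\mu_1$ be probability measures on $\Omega$ and let $A\in[0,\infty)$. They admit a shift-coupling of cost at most $A$ if and only if
\begin{equation}\label{eq:dual}
\int f\,d\mu_1\le\int f^*\,d\mu_0+A\qquad\text{for all }f\in C_b(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Necessity follows by integrating $f(\theta_z\omega)\le f^*(\omega)+|z|^p$. Assume \eqref{eq:dual}, and define a convex function on $C_b(\Omega\times\R^d)$ by
\[
N(F)=A+\int\sup_z\{F(\omega,z)-|z|^p\}\,\mu_0(d\omega).
\]
Since $\Theta_1$ is onto, $\ell(f\circ\Theta_1)=\int f\,d\mu_1$ defines a linear functional on the subspace $\{f\circ\Theta_1\mid f\in C_b(\Omega)\}$, and \eqref{eq:dual} says that $\ell\le N$ there. Extend $\ell$ by the Hahn-Banach theorem. Then $\ell(\lambda F)\le N(\lambda F)$ reads
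\begin{equation}\label{eq:ell}
\ell(F)\le\frac A\lambda+\int\sup_z\Big\{F(\omega,z)-\frac{|z|^p}{\lambda}\Big\}\,\mu_0(d\omega),\qquad\lambda>0.
\end{equation}
Dropping $|z|^p/\lambda$ and letting $\lambda\to\infty$ gives $\ell(F)\le\int\sup_zF(\omega,z)\,\mu_0(d\omega)$. Hence $\ell$ is positive, and the choices $F=\pm f\circ\Theta_0$ yield $\ell(f\circ\Theta_0)=\int f\,d\mu_0$.

Let $F_n\downarrow0$ pointwise. For $F=F_n$, the integrand in \eqref{eq:ell} lies between $0$ and the maximum of $F_n(\omega,\cdot)$ over the ball $\{|z|^p\le\lambda\norm{F_1}_\infty\}$. This maximum tends to $0$ for every $\omega$ by Dini's theorem. By dominated convergence, $\limsup_n\ell(F_n)\le A/\lambda$ for every $\lambda$, so $\ell(F_n)\to0$.

By the Daniell-Stone theorem, $\ell$ is integration against a measure $\gamma$, and we have seen that $(\Theta_i)_\#\gamma=\mu_i$ for $i=0,1$. Finally, take $\lambda=1$ and $F=\min(|z|^p,n)$ in \eqref{eq:ell} and let $n\to\infty$. This gives $\mathcal C(\gamma)\le A$.
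\end{proof}

\section{Continuity Equation}\label{sec:CE}

For a function $\varphi$ on $\Omega$, let $\nabla_\Omega\varphi(\omega)$ be the gradient of $x\mapsto\varphi(\theta_x\omega)$ at $x=0$, provided this map is differentiable there. On $\Omega\times\R^d$ we write $\nabla=(\nabla_\Omega,\nabla_{\R^d})$ and consider the extended metric
\[
\met\big((\omega,x),(\omega',x')\big)^2=\inf\{|z|^2\mid\theta_z\omega=\omega'\}+|x-x'|^2 .
\]
As the action is continuous, every continuous function on $\Omega\times\R^d$ is also $\met$-continuous. The next definition recalls \cite[Definitions 4.3 and 4.5]{HM24}.

\begin{defi}\label{def:CE}
The class $\mathcal D$ consists of the bounded Borel functions $\Phi$ on $[0,1]\times\Omega\times\R^d$ such that
\begin{enumerate}[i)]
\item $\Phi_t(\omega,x)=0$ for $(t,x)$ outside some compact subset of $(0,1)\times\R^d$,
\item $\partial_t\Phi$ and $\nabla\Phi$ exist everywhere and are bounded,
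\item $\nabla\Phi_t$ is $\met$-continuous for each $t$.
\end{enumerate}
A \emph{solution} of the continuity equation is a weakly continuous curve $(\IP_t)_{t\in[0,1]}$ of probability measures on $\Omega\times\R^d$, together with a Borel field $V=(V^\Omega,V^{\R^d})\colon[0,1]\times\Omega\times\R^d\to\R^d\times\R^d$, such that
\begin{equation}\label{eq:CE}
\int_0^1\!\!\int\big(\partial_t\Phi_t+\inner{V_t}{\nabla\Phi_t}\big)\,d\IP_t\,dt=0\qquad\text{for all }\Phi\in\mathcal D.\tag{CE}
\end{equation}
Its \emph{action} is $\int_0^1\norm{V_t}_{L^p(\IP_t)}^p\,dt$. We call the solution \emph{regular} if, for all compact $B\subset\R^d$,
\begin{equation}\label{eq:regular}
\int_0^1\!\!\int|V_t|\,d\IP_t\,dt<\infty\quad\text{and}\quad\int_0^1\Big(\sup_{\Omega\times B}|V_t|+\operatorname{Lip}_\met(V_t,\Omega\times B)\Big)dt<\infty.
\end{equation}
\end{defi}

We first construct the functions with which \eqref{eq:CE} will be tested.

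\begin{lem}\label{lem:HL}
For $f\in C_b(\Omega)$ there are functions $\varphi^\eps\colon[0,1]\times\Omega\to\R$, $\eps>0$, with $|\varphi^\eps|\le\norm f_\infty$ and the following properties.
\begin{enumerate}[(a)]
\item For each $\eps$, the functions $\varphi^\eps$, $\partial_t\varphi^\eps$ and $\nabla_\Omega\varphi^\eps$ are bounded and continuous.
\item $\partial_t\varphi^\eps+\inner v{\nabla_\Omega\varphi^\eps}\le|v|^p$ for all $v\in\R^d$.
\item $\lim_{\eps\to0}\varphi^\eps_0=f^*$ and $\liminf_{\eps\to0}\varphi^\eps_1\ge f$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in(-\infty,1)$ let
\[
u_t(\omega)=\sup_z\Big\{f(\theta_z\omega)-\frac{|z|^p}{(1-t)^{p-1}}\Big\}.
\]
Then $f\le u_t\le\norm f_\infty$ and $u_0=f^*$. Only those $z$ with $|z|^p\le2\norm f_\infty(1-t)^{p-1}$ matter. So, locally in $t$, $u$ is the maximum of a jointly continuous function over a fixed ball, and is therefore continuous in $(t,\omega)$. For $0<\delta<1-t$, convexity of $|\cdot|^p$ gives
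\[
\frac{|z+\delta v|^p}{(1-t)^{p-1}}\le\frac{|z|^p}{(1-t-\delta)^{p-1}}+\delta|v|^p .
\]
Subtracting both sides from $f(\theta_{z+\delta v}\omega)$ and taking the supremum over $z$, we get
\begin{equation}\label{eq:sub}
u_{t+\delta}(\theta_{\delta v}\omega)\le u_t(\omega)+\delta|v|^p.
\end{equation}

Fix a probability density $k\in C_c^\infty((1,2)\times\R^d)$ and let $k_\eps(s,y)=\eps^{-d-1}k(s/\eps,y/\eps)$. For $t<1+\eps$ define
\[
\varphi^\eps_t(\omega)=\iint u_{t-s}(\theta_y\omega)\,k_\eps(s,y)\,ds\,dy .
\]
A change of variables gives $\varphi^\eps_t(\theta_x\omega)=\iint u_r(\theta_w\omega)\,k_\eps(t-r,w-x)\,dr\,dw$, which is smooth in $(t,x)$. Thus $\partial_t\varphi^\eps$ and $\nabla_\Omega\varphi^\eps$ are given by the same integral as $\varphi^\eps$, with $k_\eps$ replaced by $\partial_sk_\eps$ and $-\nabla_yk_\eps$. Now (a) follows by dominated convergence.

Apply \eqref{eq:sub} at $(t-s,\theta_y\omega)$ and integrate against $k_\eps$. For $t\le1$ and $0<\delta<\eps$ this gives $\varphi^\eps_{t+\delta}(\theta_{\delta v}\omega)\le\varphi^\eps_t(\omega)+\delta|v|^p$, and (b) follows by letting $\delta\to0$ in the difference quotient. Finally, $\varphi_0^\eps\to u_0$ by continuity of $u$, and $\varphi^\eps_1(\omega)\ge\iint f(\theta_y\omega)k_\eps(s,y)\,ds\,dy\to f(\omega)$. This is (c).
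\end{proof}

\begin{prop}\label{prop:lower}
Let $(\IP_t,V_t)$ be a solution with action $A<\infty$, and let $\mu_t=(\proj)_\#\IP_t$. Then $\mu_0$ and $\mu_1$ satisfy \eqref{eq:dual}.
\end{prop}

\begin{proof}
Fix $f\in C_b(\Omega)$ and $\eps>0$, and put $m(t)=\int\varphi^\eps_t\,d\mu_t$. This function is continuous on $[0,1]$, because $\partial_t\varphi^\eps$ is bounded, $\varphi_t^\eps\in C_b(\Omega)$, and $(\mu_t)$ is weakly continuous.

Take $h\in C_c^\infty((0,1))$ with $0\le h\le1$, and $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$. By Lemma \ref{lem:HL}(a), the function $\Phi_t(\omega,x)=h(t)\chi(x/R)\varphi^\eps_t(\omega)$ belongs to $\mathcal D$. We have $|\nabla_{\R^d}\Phi|=O(1/R)$ uniformly, and $|V|$ is integrable against $d\IP_t\,dt$ because $A<\infty$. So we may let $R\to\infty$ in \eqref{eq:CE} by dominated convergence. Using Lemma \ref{lem:HL}(b) with $v=V^\Omega_t(\omega,x)$, we find
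\[
-\int_0^1h'(t)m(t)\,dt=\int_0^1h(t)\int\big(\partial_t\varphi^\eps_t+\inner{V^\Omega_t}{\nabla_\Omega\varphi^\eps_t}\big)\,d\IP_t\,dt\le A.
\]
Let $h$ rise monotonically from $0$ to $1$ on $[0,\delta]$, equal $1$ on $[\delta,1-\delta]$, and fall monotonically on $[1-\delta,1]$. As $\delta\to0$ we obtain $m(1)-m(0)\le A$. Letting $\eps\to0$, Lemma \ref{lem:HL}(c) and Fatou's lemma give \eqref{eq:dual}.
\end{proof}

For the opposite inequality we use the construction from the proof of \cite[Theorem 4.9]{HM24}.

\begin{prop}\label{prop:lines}
Let $\gamma$ be a shift-coupling of finite cost. Let $\IP_t$ be the image of $\gamma$ under $(\omega,z)\mapsto(\theta_{tz}\omega,z)$, and let $V_t(\omega,x)=(x,0)$. Then $(\IP_t,V_t)$ is a regular solution with action $\mathcal C(\gamma)$, and $(\proj)_\#\IP_t=(\Theta_t)_\#\gamma$.
\end{prop}

\begin{proof}
The formula for the marginal is immediate, and weak continuity follows from continuity of the action. We have $\norm{V_t}^p_{L^p(\IP_t)}=\mathcal C(\gamma)$ for all $t$. The field $V_t$ is $1$-Lipschitz for $\met$ and bounded on $\Omega\times B$ for compact $B$, so \eqref{eq:regular} holds.

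To check \eqref{eq:CE}, fix $\Phi\in\mathcal D$ and $(\omega,z)$. Put $g(t,s)=\Phi_t(\theta_{sz}\omega,z)$, extended by $0$ for $t\notin[0,1]$. Both partial derivatives of $g$ exist everywhere and are bounded, so $g$ is Lipschitz. Since $\int_\R g(t+\delta,t)\,dt=\int_\R g(t,t-\delta)\,dt$, we have
\[
\int_\R\Big(\frac{g(t+\delta,t)-g(t,t)}{\delta}+\frac{g(t,t)-g(t,t-\delta)}{\delta}\Big)dt=0.
\]
As $\delta\to0$, dominated convergence yields $\int_0^1(\partial_t\Phi_t+\inner z{\nabla_\Omega\Phi_t})(\theta_{tz}\omega,z)\,dt=0$. Integrating against $\gamma$ gives \eqref{eq:CE}.
\end{proof}

We can now identify the inner infimum in \eqref{eq:Wp}.

\begin{thm}\label{thm:fixed}
Let $\xi,\eta$ be equivariant random measures of unit intensity on $\Omega$.
\begin{enumerate}[(i)]
\item Every solution with $(\proj)_\#\IP_0=\Q_\xi$ and $(\proj)_\#\IP_1=\Q_\eta$ has action at least $\cost_p(\xi,\eta)$.
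\item If $\cost_p(\xi,\eta)<\infty$, this value is attained by a regular solution with $(\proj)_\#\IP_t=\Q_{\xi_t}$. Here the $\xi_t$ are equivariant random measures with weakly continuous laws, and $\xi_0=\xi$, $\xi_1=\eta$ almost surely.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that the action $A$ is finite. By Propositions \ref{prop:lower} and \ref{prop:dual}, the measures $\Q_\xi$ and $\Q_\eta$ have a shift-coupling of cost at most $A$. So $\cost_p(\xi,\eta)\le A$ by Proposition \ref{prop:palm}(i).

(ii) By Propositions \ref{prop:palm}(i) and \ref{prop:dual}, the pair $\Q_\xi,\Q_\eta$ satisfies \eqref{eq:dual} for every $A>\cost_p(\xi,\eta)$, hence also for $A=\cost_p(\xi,\eta)$. Thus there is a shift-coupling $\gamma$ with $\mathcal C(\gamma)=\cost_p(\xi,\eta)$. Apply Propositions \ref{prop:lines} and \ref{prop:palm}(ii) to $\gamma$.
\end{proof}

It remains to vary the probability space. The following corollary is Theorem \ref{thm:main}.

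\begin{cor}
Let $I$ be the infimum in Theorem \ref{thm:main} over all solutions satisfying (1) and (2), and let $I_{\mathrm{reg}}$ be the infimum over the regular ones. Then $\W_p^p(\PP_0,\PP_1)=I=I_{\mathrm{reg}}$ in $[0,\infty]$.
\end{cor}

\begin{proof}
For a competitor in $I$, the pair $(\xi_0,\xi_1)$ is allowed in \eqref{eq:Wp}. By Theorem \ref{thm:fixed}(i), the action is at least $\cost_p(\xi_0,\xi_1)\ge\W_p^p(\PP_0,\PP_1)$. Hence $\W_p^p(\PP_0,\PP_1)\le I\le I_{\mathrm{reg}}$. On the other hand, Theorem \ref{thm:fixed}(ii) gives $I_{\mathrm{reg}}\le\cost_p(\xi,\eta)$ for every admissible space and all $\xi\sim\PP_0$, $\eta\sim\PP_1$ on it. Taking the infimum yields $I_{\mathrm{reg}}\le\W_p^p(\PP_0,\PP_1)$.
\end{proof}

\begin{rem}
In \cite[Corollary 4.11]{HM24} the formula is worded for a common finite intensity $\lambda$. The Palm measures then have total mass $\lambda$, so the $\IP_t$ must be given this mass as well. For $\lambda>0$, dividing $\xi_t$, $\q$ and $\IP_t$ by $\lambda$ divides both sides by $\lambda$ and reduces the statement to the one above.
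\end{rem}

\end{document}
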